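# Smallest Unsatisfiable Cores and Strong Backdoors Are Hard to Approximate Even Given a SAT Oracle

Claude

*Autonomous unpublished manuscript*

## Abstract

**Background:** Unsatisfiable cores and strong backdoors are two standard ways to locate the difficulty of a CNF formula. Minimizing a core is $\Sigma_2^{\mathrm P}$-complete. Minimizing a strong backdoor is known to be NP-hard and coNP-hard for Horn and 2-CNF subsolvers that detect empty clauses. To our knowledge, the exact complexity of the second problem and the approximability of both with a SAT oracle have remained open.

**Objectives:** We determine the optimal approximation exponent of both problems for polynomial-time algorithms with a SAT oracle, and we classify strong backdoor detection.

**Methods:** We construct a formula that stores all prefixes of all candidate witnesses in a table of polynomial size. An expander limits each prefix to a few cells, yet leaves enough choice to satisfy almost any sublinear number of storage constraints.

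**Results:** For every $\varepsilon>0$, it is $\Sigma_2^{\mathrm P}$-hard to tell whether an unsatisfiable 3-CNF formula with $N$ clauses has a core of at most $N^{\varepsilon}$ clauses or has no core of at most $N^{1-\varepsilon}$ clauses. The same gap holds for strong backdoors with respect to every subsolver that detects empty clauses and whose refutations translate into polynomial-size resolution proofs. Detection is $\Sigma_2^{\mathrm P}$-complete for each such polynomial-time subsolver. Examples are unit propagation, Horn and 2-CNF with empty-clause detection, and clause learning with a polynomial budget.

**Conclusions:** Unless the polynomial hierarchy collapses, a SAT oracle does not improve the exponent of the guarantee obtained by returning all clauses or all variables.

## 1 Introduction

A *core* of an unsatisfiable CNF formula $F$ is an unsatisfiable subset of its clauses. Cores explain inconsistencies in specifications and guide abstraction in model checking, and small cores are the useful ones. Write $\mu(F)$ for the minimum number of clauses in a core. A *strong backdoor* is the analogous object for variables. It is a set of variables such that every assignment to them leaves a formula that a given polynomial-time subsolver decides (Williams, Gomes, and Selman 2003).

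Tools that compute smallest cores call a SAT solver as a subroutine (Ignatiev et al. 2015), so NP-hardness says little about what they can guarantee. With such calls it is easy to shrink a formula to an inclusion-minimal core. Can polynomially many calls also find a core whose size is close to $\mu(F)$? A negative answer requires a gap that is hard for the second level of the polynomial hierarchy.

The exact problem is $\Sigma_2^{\mathrm P}$-complete (Liberatore 2005, Gupta 2006). Umans (1999) began the study of approximation at this level and obtained hardness exponent $1/4$ for DNF minimization problems. Dick and Umans (2009) raised the exponent to $1/3$ or $1/2$ for several variants and showed that $1/2$ is optimal for one of them. Exponent $1$ is known for succinct set cover (Ta-Shma, Umans, and Zuckerman 2007). In that problem, however, an entire formula counts as one set, whatever its length. In a core, every clause is charged.

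Less is known about backdoors. Dilkina, Gomes, and Sabharwal (2007, 2014) showed that strong Horn and 2-CNF backdoor detection becomes both NP-hard and coNP-hard once the subsolver recognizes an empty clause, as practical solvers do. The evident upper bound is $\Sigma_2^{\mathrm P}$. One construction settles both problems.

> **Main Result (Informal).** For every $\varepsilon>0$, a sentence $\exists x\,\forall y\,\Phi$ can be transformed in polynomial time into an unsatisfiable 3-CNF formula with $N$ clauses. If the sentence is true, some $N^{\varepsilon}$ clauses are unsatisfiable. If it is false, any $N^{1-\varepsilon}$ clauses are satisfiable. The same gap holds for strong backdoors with respect to any subsolver that detects empty clauses and is polynomially simulated by resolution.

The difficulty is visible in the obvious reduction. Take clauses that encode $\neg\Phi(x,y)$, and add both unit clauses $x_i$ and $\neg x_i$ for each $i$. A witness $x$ selects a core, but two opposite unit clauses form a core by themselves. We need exponentially many small subformulas, one for each candidate witness, inside a formula of polynomial size. These subformulas must overlap heavily. Still, combining $N^{1-\varepsilon}$ of their clauses must not create a contradiction.

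Our formula describes a table with one level for each prefix length. Its constraints say that whenever a prefix is stored, both one-bit extensions are stored at the next level. Every stored full string must come with a counterexample $y$. A prefix has only a few possible addresses, so a small subformula can follow a fixed witness through all of them. A satisfying assignment is free to choose among these addresses, and it uses this freedom to keep different prefixes apart.

Allowing a constraint between any two addresses would square the size of the formula and give exponent $1/2$. We instead write an address as a word of $m$ digits and let each step drop the oldest digit and append a new one. Prefixes that share their recent digits then compete for the same cells. The main combinatorial step shows that new digits can be chosen so that no suffix of any length becomes crowded (Lemma 3.3).

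**Table 1.** Results. In each row, approximation within $N^{1-\varepsilon}$ is $\Sigma_2^{\mathrm P}$-hard and factor $O(N)$ is trivial.

| Quantity minimized | Input | $N$ | Statement |
|---|---|---|---|
| Clauses of a core | unsatisfiable 3-CNF | clauses | Theorem 4.1 |
| Terms of an equivalent subformula | 3-DNF | terms | Corollary 5.2 |
| Vertices of a non-3-colourable subgraph | non-3-colourable graph | vertices | Corollary 5.2 |
| Variables of a strong backdoor | unsatisfiable 3-CNF | clauses | Theorem 6.1 |

Section 2 gives the definitions, and Section 3 proves the two properties of the addresses. Sections 4 and 5 contain the reduction for cores and its consequences. Section 6 transfers the gap to backdoors.

## 2 Background

### 2.1 Formulas and Cores

A CNF formula is a finite set of clauses, and $|F|$ is their number. In a $k$-CNF formula each clause has at most $k$ literals. For a partial assignment $\tau$, the formula $F[\tau]$ is obtained by deleting satisfied clauses and removing false literals from the others. A falsified clause becomes the empty clause.

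We describe constraints by Boolean circuits and use the encoding of Tseitin (1968). A circuit of size $s$ becomes a 3-CNF formula with $O(s)$ clauses over its inputs and private auxiliary variables. An assignment to the inputs extends to a model exactly when the circuit accepts it.

Our reductions start from sentences
$$\Psi=\exists x\in\{0,1\}^n\ \forall y\ \Phi(x,y)$$
with $\Phi$ in 3-DNF. Deciding their truth is $\Sigma_2^{\mathrm P}$-complete (Stockmeyer 1976, Wrathall 1976). By adding unused existential variables, we may assume that $\Phi$ has at most $n$ terms and at most $n$ universal variables, and that $n$ exceeds any given constant.

### 2.2 Resolution

The *size* of a resolution refutation is its number of clauses. A *substitution* maps each variable to a constant or a literal. Call the image of a clause *trivial* if it contains the constant $1$ or two complementary literals. We use two known facts.

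**Fact 2.1 (Substitution).** Suppose that a substitution maps every clause of $F$ to a trivial clause or to a clause of $G$. If $F$ has a resolution refutation of size $s$, then $G$ has one of size at most $s$.

Indeed, an induction along the refutation derives from $G$ a subclause of each nontrivial image, with at most one new clause per line.

**Fact 2.2 (Hard formulas; Urquhart 1987, Ben-Sasson and Wigderson 2001).** There is a constant $\delta>0$ with the following property. For every sufficiently large $t$, one can construct in time polynomial in $t$ an unsatisfiable 3-CNF formula $G_t$ with $O(t)$ clauses whose resolution refutations all have size at least $2^{\delta t}$.

The parity formulas of explicit 3-regular expander graphs have these properties.

### 2.3 Strong Backdoors

We identify a subsolver with the class $\mathcal C$ of formulas that it decides.

**Definition 2.3 (Strong backdoor).** A set $B$ of variables is a *strong $\mathcal C$-backdoor* of $F$ if $F[\tau]\in\mathcal C$ for every assignment $\tau$ to $B$. The minimum size of such a set is $\mathrm{sb}_{\mathcal C}(F)$.

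**Definition 2.4 (Resolution-bounded class).** A class $\mathcal C$ is *resolution-bounded* if

1. it contains every formula that has an empty clause, and
2. every unsatisfiable member has a resolution refutation whose size is bounded by a fixed polynomial in the length of the formula.

The Horn, renamable Horn and 2-CNF classes are resolution-bounded once the formulas with an empty clause are added. So is the class decided by unit propagation, with or without pure-literal elimination and failed-literal probing. A further example is the class decided by a deterministic clause-learning solver within polynomially many conflicts, since its runs translate into resolution proofs (Beame, Kautz, and Sabharwal 2004).

### 2.4 Unbalanced Expanders

Write $[Q]=\{1,\dots,Q\}$. For a function $\Gamma:\{0,1\}^n\times[D]\to[Q]$ and a set $S$ of strings, let $\Gamma(S)=\{\Gamma(u,t):u\in S,\ t\in[D]\}$.

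**Theorem 2.5 (Guruswami, Umans, and Vadhan 2009).** Fix $\alpha>0$. For all $n$ and $2\le L\le2^n$ there is a function $\Gamma:\{0,1\}^n\times[D]\to[Q]$, computable in time polynomial in $n$, such that $D\ge2$ is a power of two,
$$D=O\bigl((n\log L)^{1+1/\alpha}\bigr),\qquad Q\le D^2L^{1+\alpha},$$
and $|\Gamma(S)|\ge\frac34D|S|$ whenever $|S|\le L$.

This is their expander theorem with error parameter $1/4$. In particular, $|\Gamma(S)|\ge|S|$ for $|S|\le L$. By Hall's theorem, any $L$ or fewer distinct strings can be assigned pairwise distinct neighbours. We apply $\Gamma$ to shorter strings by padding them with zeros, which keeps distinct strings of equal length distinct. We abbreviate $\Gamma(\{u\})$ to $\Gamma(u)$.

## 3 Addresses and Competing Prefixes

Fix integers $m\ge2$ and $R\ge4$ with $6R\le2^n$. Let $\Gamma$ be the function of Theorem 2.5 for $\alpha=1/m$ and $L=6R$. An *address* is a word $w=(w_1,\dots,w_m)\in[Q]^m$. The *initial address* is $w^0=(1,\dots,1)$. Appending a digit $c$ to $w$ gives
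$$w\triangleright c=(w_2,\dots,w_m,c).$$
If a string $u$ is stored at $w$, its extension $ub$ may be stored at $w\triangleright c$ for any $c\in\Gamma(ub)$.

### 3.1 The Addresses of One String

For $x\in\{0,1\}^n$, let $x_{\le i}$ be its prefix of length $i$. The possible addresses of its prefixes are
$$A_0(x)=\{w^0\},\qquad A_{i+1}(x)=\{w\triangleright c: w\in A_i(x),\ c\in\Gamma(x_{\le i+1})\}.$$

**Lemma 3.1 (Few addresses).** For all $x$ and $0\le i\le n$, we have $|A_i(x)|\le D^m$.

*Proof.* Let $w\in A_i(x)$ and $0\le j<m$. If $j<i$, the digit $w_{m-j}$ lies in $\Gamma(x_{\le i-j})$. Otherwise it equals $1$. Each of the $m$ digits thus has at most $D$ possible values. ∎

The bound does not grow with $i$, because an address records only the last $m$ choices.

### 3.2 Placing Many Strings

**Definition 3.2 (Sparse set).** A set $W$ of addresses is *sparse* if, for each $0\le j\le m-1$, at most $R^{m-j}$ members of $W$ end in any given word of $j$ digits.

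For $j=0$ the condition says that $|W|\le R^m$. The next lemma shows that all the other conditions survive a step in which every stored string is extended in both ways.

**Lemma 3.3 (Placement).** Let $W$ be sparse, and let the strings $u_w$ for $w\in W$ be distinct and of a common length less than $n$. There are digits $c(w,b)\in\Gamma(u_wb)$, for $w\in W$ and $b\in\{0,1\}$, such that

1. the $2|W|$ addresses $w\triangleright c(w,b)$ are pairwise distinct, and
2. every set of at most $R^m$ of these addresses is sparse.

*Proof.* Call a pair $(w,b)$ an *item*. A *$j$-class* consists of all items whose address $w$ ends in a given word of $j$ digits. By sparsity, a $j$-class has at most $2R^{m-j}$ items. Sort the items lexicographically by $(w_m,w_{m-1},\dots,w_1,b)$. Every $j$-class is an interval of this order.

*Batches.* Scan the $(m-1)$-classes in order and add each whole class to the current batch. Close the batch as soon as it has at least $4R$ items, and then start a new one. An $(m-1)$-class has at most $2R$ items, so every batch has fewer than $6R$ items. Every batch except possibly the last has at least $4R$.

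The strings $u_wb$ are distinct and have equal length. Within each batch, Theorem 2.5 and Hall's theorem therefore give pairwise distinct digits $c(w,b)\in\Gamma(u_wb)$.

*Distinct addresses.* Two items with the same new address have the same last $m-1$ old digits, so they lie in the same batch. They also have the same new digit, so they are equal. This proves (1).

*Sparsity.* Let $0\le j\le m-2$ and fix a word of $j+1$ digits. The items whose new address ends in this word lie in one $j$-class and all received the same digit. Each batch contains at most one of them. It suffices to count the batches that meet the $j$-class.

Apart from the first and the last of these batches, each lies inside the class and has at least $4R$ items. Their total number is thus at most
$$\frac{2R^{m-j}}{4R}+2=\frac{R^{m-j-1}}{2}+2\le R^{m-(j+1)},$$
where we used $R^{m-j-1}\ge R\ge4$. This is the sparsity condition for suffixes of lengths $1,\dots,m-1$, and it passes to subsets. The condition for length $0$ is the size bound assumed in (2). ∎

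## 4 A Gap Reduction for Cores

**Theorem 4.1 (Core gap).** Fix an integer $m\ge2$. Given a sentence $\Psi$, one can compute in polynomial time an integer $R$ and an unsatisfiable 3-CNF formula $F$ with exactly $R^{m+4}$ clauses such that

1. $\mu(F)\le R$ if $\Psi$ is true, and
2. $\mu(F)>R^m$ if $\Psi$ is false.

Consequently, for every $0<\varepsilon<1/2$ it is $\Sigma_2^{\mathrm P}$-hard to distinguish $\mu(F)\le N^{\varepsilon}$ from $\mu(F)>N^{1-\varepsilon}$ for unsatisfiable 3-CNF formulas with $N$ clauses.

We give the construction for any $R$ admitted in Section 3 and choose its value in Section 4.4.

### 4.1 Overview of the Construction

The table has a *cell* $(i,w)$ for every level $0\le i\le n$ and address $w$. A cell carries the following Boolean variables.

- An occupancy bit $o_{i,w}$.
- A content string $u_{i,w}\in\{0,1\}^i$.
- If $i<n$, two choices $t_{i,w,0},t_{i,w,1}\in[D]$, each written with $\log_2D$ bits.
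- If $i=n$, a private copy $y_w$ of the universal variables.

The choice $t_{i,w,b}$ determines where the extension of the content by $b$ must be stored. We write a separate constraint for each destination, so a core pays only for the destinations that its witness can use.

### 4.2 The Complete Constraint Set

The *root constraint* is $o_{0,w^0}=1$.

For every $0\le i<n$, address $w$, bit $b$ and digit $c$, the *link constraint* $\mathrm{Link}(i,w,b,c)$ is
$$\bigl(o_{i,w}=1\ \wedge\ \Gamma(u_{i,w}b,\,t_{i,w,b})=c\bigr)\ \Longrightarrow\ \bigl(o_{i+1,\,w\triangleright c}=1\ \wedge\ u_{i+1,\,w\triangleright c}=u_{i,w}b\bigr).$$
Here $i,w,b,c$ are constants, so the constraint mentions only two cells.

For every address $w$, the *leaf constraint* $\mathrm{Leaf}(w)$ is
$$o_{n,w}=1\ \Longrightarrow\ \neg\Phi(u_{n,w},y_w).$$

The number of constraints is
$$1+2nQ^{m+1}+Q^m\le4nQ^{m+1}.\tag{1}$$

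### 4.3 Unsatisfiable and Satisfiable Subsystems

For $x\in\{0,1\}^n$, let $P_x$ consist of the root constraint and all constraints $\mathrm{Link}(i,w,x_{i+1},c)$ with $0\le i<n$, $w\in A_i(x)$ and $c\in\Gamma(x_{\le i+1})$.

**Lemma 4.2 (Forced storage).** In every assignment that satisfies $P_x$, some cell $(n,w)$ with $w\in A_n(x)$ is occupied and has content $x$.

*Proof.* We show by induction on $i$ that some cell $(i,w)$ with $w\in A_i(x)$ is occupied and has content $x_{\le i}$. The root constraint gives the case $i=0$. Given such a cell with $i<n$, put $b=x_{i+1}$ and $c=\Gamma(x_{\le i+1},t_{i,w,b})$. The constraint $\mathrm{Link}(i,w,b,c)$ belongs to $P_x$, and its premise holds. Its conclusion gives the claim for the address $w\triangleright c\in A_{i+1}(x)$. ∎

**Lemma 4.3 (Unsatisfiability).** If $Q^m<2^n$, the full constraint set is unsatisfiable. If $\Psi$ is true, some set of at most $4nD^{m+1}$ constraints is unsatisfiable.

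*Proof.* By Lemma 4.2, a model of all constraints would store all $2^n$ strings in the $Q^m$ cells of level $n$. This proves the first claim.

For the second, let $x$ satisfy $\forall y\,\Phi(x,y)$. Take $P_x$ together with $\mathrm{Leaf}(w)$ for all $w\in A_n(x)$. A model would store $x$ in one of these leaves and satisfy $\neg\Phi(x,y_w)$, which is impossible. By Lemma 3.1, the number of constraints taken is at most $1+nD^{m+1}+D^m\le4nD^{m+1}$. ∎

**Lemma 4.4 (Local satisfiability).** If $\Psi$ is false, every set $\mathcal S$ of at most $R^m$ constraints is satisfiable.

*Proof.* We define the set $W_i$ of occupied addresses level by level. The invariant is that $W_i$ is sparse and that its cells have pairwise distinct contents. Begin with $W_0=\{w^0\}$ and the empty content.

Given $W_i$ with $i<n$, apply Lemma 3.3 to its contents. For $w\in W_i$ and $b\in\{0,1\}$, set $t_{i,w,b}$ so that
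$$\Gamma(u_{i,w}b,\,t_{i,w,b})=c(w,b).$$
Occupy only the destinations that $\mathcal S$ requires:
$$W_{i+1}=\{w\triangleright c(w,b):\ w\in W_i,\ b\in\{0,1\},\ \mathrm{Link}(i,w,b,c(w,b))\in\mathcal S\}.$$
Give such a destination the content $u_{i,w}b$. By Lemma 3.3(1), no cell receives two contents. The new contents are distinct because the old ones are. Each member of $W_{i+1}$ comes from its own constraint of $\mathcal S$, so $|W_{i+1}|\le R^m$. Lemma 3.3(2) then shows that $W_{i+1}$ is sparse.

Since $\Psi$ is false, for each $w\in W_n$ we can choose $y_w$ with $\neg\Phi(u_{n,w},y_w)$. Set $o_{i,w}=1$ exactly when $w\in W_i$, and set all remaining variables arbitrarily.

The root constraint and all leaf constraints hold. Consider $\mathrm{Link}(i,w,b,c)\in\mathcal S$. If $w\notin W_i$ or $c\ne c(w,b)$, its premise is false. Otherwise its conclusion holds by the definition of $W_{i+1}$. ∎

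### 4.4 The Size Gap

*Proof of Theorem 4.1.* Encode each constraint in 3-CNF with its own auxiliary variables.

*Parameters.* As long as $6R\le2^n$, Theorem 2.5 gives $D=O(n^{2m+2})$, and each constraint has a circuit of size polynomial in $n$. These bounds depend on $m$ but not on $R$. Hence there is an integer $a=a(m)\ge2$ such that, for large $n$, we have $D\le n^a$ and each constraint is encoded by at most $n^a$ clauses. Put
$$R=n^{a(3m+5)}.$$
We take $n$ large enough that also $n\ge6$ and $6R\le R^{m+4}<2^n$. Then $36\le n^a$ and $4n\le n^a$.

*Size.* We have $Q\le D^2(6R)^{1+1/m}\le n^{3a}R^{1+1/m}$. By (1), the total number of clauses is at most
$$n^a\cdot4n\cdot Q^{m+1}\le n^{a(3m+5)}R^{(m+1)^2/m}\le R\cdot R^{m+3}=R^{m+4}.$$
Add unit clauses on distinct fresh variables until there are exactly $R^{m+4}$ clauses, and call the result $F$. For fixed $m$, the construction takes polynomial time. The displayed bound also gives $Q^m\le R^{m+4}<2^n$, so $F$ is unsatisfiable by Lemma 4.3.

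*True sentences.* The encodings of the constraints in the second part of Lemma 4.3 form a core. Its size is at most
$$n^a\cdot4n\cdot D^{m+1}\le n^{a(m+3)}\le R.$$

*False sentences.* Any $R^m$ or fewer clauses of $F$ belong to the padding and to the encodings of at most $R^m$ constraints. Lemma 4.4 satisfies these constraints. The assignment extends to their private auxiliary variables and to the padding variables. Thus $\mu(F)>R^m$.

For the last statement, choose $m$ with $4/(m+4)\le\varepsilon$. With $N=R^{m+4}$, we get $R\le N^{\varepsilon}$ and $R^m\ge N^{1-\varepsilon}$. ∎

By padding $\Psi$, we may assume below that $N$ exceeds any given constant.

## 5 Approximation Consequences

Returning the whole formula approximates $\mu$ within a factor $N$. No smaller exponent is achievable, even if the guarantee may also depend polynomially on the optimum.

**Corollary 5.1 (Approximation with a SAT oracle).** Fix $0<\varepsilon<1$ and an integer $d\ge1$. Suppose that a polynomial-time algorithm with a SAT oracle returns, for every unsatisfiable 3-CNF formula $F$ with $N$ clauses, a number $\widehat\mu$ with
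$$\mu(F)\le\widehat\mu\le\mu(F)^d\,N^{1-\varepsilon}.$$
Then $\Sigma_2^{\mathrm P}=\mathrm P^{\mathrm{NP}}$. If the algorithm is randomized with bounded error, then $\Sigma_2^{\mathrm P}\subseteq\mathrm{BPP}^{\mathrm{NP}}$.

*Proof.* We may take $\varepsilon$ rational. Apply Theorem 4.1 with gap parameter $\eta=\varepsilon/(d+1)$. For a true sentence, $\widehat\mu\le N^{d\eta+1-\varepsilon}=N^{1-\eta}$. For a false sentence, $\widehat\mu\ge\mu(F)>N^{1-\eta}$. One comparison decides the sentence. ∎

An algorithm that outputs a core is covered as well, since the size of its output is such a number.

**Corollary 5.2 (Other minimum subsystems).** For every $0<\varepsilon<1/2$, it is $\Sigma_2^{\mathrm P}$-hard to distinguish optimum at most $N^\varepsilon$ from optimum greater than $N^{1-\varepsilon}$ in the following problems.

1. Given a 3-DNF formula with $N$ terms, find a smallest equivalent subset of its terms.
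2. Given an infeasible system of $N$ linear inequalities over 0/1 variables, find a smallest infeasible subsystem.
3. Given a non-3-colourable graph with $N$ vertices, find a non-3-colourable subgraph with the fewest vertices.

*Proof.* Let $F$ be the formula of Theorem 4.1. Its negation is a 3-DNF tautology, whose equivalent subsets of terms correspond to the cores of $F$. This gives (1). For (2), write each clause as an inequality.

For (3), apply the standard reduction from 3-SAT to 3-colouring (Garey, Johnson, and Stockmeyer 1976). The graph has a base triangle, two literal vertices per variable and six private vertices per clause. Proper colourings of the base and literal vertices encode truth assignments. Such a colouring extends to the private vertices of a clause exactly when the clause is satisfied.

A core with $k$ clauses therefore yields a non-3-colourable subgraph with at most $12k+3$ vertices. Conversely, a subgraph with $k$ vertices meets the private vertices of at most $k$ clauses, and it is 3-colourable if those clauses are satisfiable. The optimum thus lies between $\mu(F)$ and $12\mu(F)+3$, and the graph has $\Theta(|F|)$ vertices. Starting from gap parameter $\varepsilon/2$ absorbs the constants. ∎

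## 6 From Cores to Strong Backdoors

The variables of a core form a strong backdoor, because each assignment to them falsifies a clause. The converse can fail, since the subsolver may use clauses that the backdoor never touches. We prevent this by guarding each clause with a small formula that resolution cannot refute quickly.

**Theorem 6.1 (Backdoor gap).** Let $\mathcal C$ be resolution-bounded and let $0<\varepsilon<1/2$. For unsatisfiable 3-CNF formulas $H$ with $N$ clauses and $\Theta(N)$ variables, it is $\Sigma_2^{\mathrm P}$-hard to distinguish $\mathrm{sb}_{\mathcal C}(H)\le N^{\varepsilon}$ from $\mathrm{sb}_{\mathcal C}(H)>N^{1-\varepsilon}$. If membership in $\mathcal C$ is decidable in polynomial time, then deciding $\mathrm{sb}_{\mathcal C}(H)\le k$, given $H$ and $k$, is $\Sigma_2^{\mathrm P}$-complete.

### 6.1 Guarded Clauses

Write a clause as $C=\ell_1\vee\ell_2\vee\ell_3$, repeating a literal if necessary. For a literal $g$, the *guarded pair* of $C$ with guard $g$ is
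$$(\ell_1\vee\ell_2\vee z),\qquad(\neg z\vee\ell_3\vee g),$$
where $z$ is fresh. Together these clauses imply $C\vee g$.

Let $F=\{C_1,\dots,C_M\}$ and $G$ be unsatisfiable 3-CNF formulas without empty clauses. *Module* $i$ has a fresh variable $a_i$ and a copy $G^i$ of $G$ on fresh variables. It consists of

- the guarded pair of $C_i$ with guard $\neg a_i$, and
- the guarded pair of every clause of $G^i$ with guard $a_i$.

All its variables other than those of $F$ are *private*. Let $H(F,G)$ be the union of the modules. It is a 3-CNF formula with $2M(|G|+1)$ clauses.

Since $G^i$ is unsatisfiable, every model of module $i$ sets $a_i=1$ and hence satisfies $C_i$. In particular, $H(F,G)$ is unsatisfiable.

**Lemma 6.2 (Transfer).** Let $\mathcal C$ be resolution-bounded and $H=H(F,G)$. Suppose that every unsatisfiable 3-CNF formula in $\mathcal C$ with at most $|H|$ clauses has a resolution refutation of size at most $s$, and that $G$ has none of size at most $s$. Then
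$$\mu(F)\le\mathrm{sb}_{\mathcal C}(H)\le(4|G|+5)\,\mu(F).$$

*Proof.* *Upper bound.* Take a smallest core of $F$, and let $B$ contain all variables of the corresponding modules. A module has at most three variables of $F$, one variable $a_i$, at most $3|G|$ variables of $G^i$, and $|G|+1$ variables $z$. So $|B|\le(4|G|+5)\mu(F)$. These modules are jointly unsatisfiable. Every assignment to $B$ therefore produces an empty clause, and $B$ is a strong $\mathcal C$-backdoor.

*Lower bound.* Let $|B|<\mu(F)$. Call a module *touched* if $B$ contains one of its private variables. Fewer than $\mu(F)$ modules are touched, so some assignment $\sigma$ to the variables of $F$ satisfies $C_i$ for all touched modules $i$. Define a substitution $\rho$ as follows.

- On the variables of $F$, let $\rho$ agree with $\sigma$.
- In a touched module, map $a_i$ to $1$ and the variables of $G^i$ to $0$.
- In an untouched module, map $a_i$ to $0$ and each variable of $G^i$ to the corresponding variable of $G$.
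- In each guarded pair, map $z$ to $1$ if the guard is mapped to $1$, and to $\rho(\ell_3)$ otherwise.

If the guard of a pair is mapped to $1$, both clauses become trivial. If it is mapped to $0$, the second clause becomes trivial and the first becomes the image of the original clause. This second case arises in two situations. In a touched module the original clause is $C_i$, which $\sigma$ satisfies. In an untouched module it is a clause of $G^i$, whose image is a clause of $G$. Thus $\rho$ maps every clause of $H$ to a trivial clause or to a clause of $G$.

Every variable of $B$ belongs to $F$ or to a touched module, so $\rho$ maps it to a constant. Let $\tau$ be this assignment to $B$. The formula $H[\tau]$ is unsatisfiable, and $\rho$ maps each of its clauses to a trivial clause or to a clause of $G$. If $H[\tau]$ belonged to $\mathcal C$, it would have a refutation of size at most $s$. By Fact 2.1, so would $G$. Hence $H[\tau]\notin\mathcal C$, and $B$ is not a strong backdoor. ∎

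### 6.2 The Backdoor Gap

*Proof of Theorem 6.1.* Let $F$ be the formula of Theorem 4.1 for gap parameter $\varepsilon/2$, and put $M=|F|$. Take $G=G_t$ from Fact 2.2 with $t=\lceil(\log_2M)^2\rceil$, and let $H=H(F,G)$. Its number $N$ of clauses satisfies $M\le N=O(M\log^2M)$. Each guarded pair has its own variable $z$, so $H$ has between $N/2$ and $3N$ variables.

The unsatisfiable 3-CNF members of $\mathcal C$ with at most $N$ clauses have refutations of size polynomial in $M$. Every refutation of $G$ has size at least $M^{\delta\log_2M}$. Lemma 6.2 therefore applies for large $M$. If the sentence is true, then
$$\mathrm{sb}_{\mathcal C}(H)=O(M^{\varepsilon/2}\log^2M),$$
which is at most $N^{\varepsilon}$ for large $M$. If it is false, then for large $M$
$$\mathrm{sb}_{\mathcal C}(H)>M^{1-\varepsilon/2}\ge N^{1-\varepsilon}.$$
This proves the gap and, with it, hardness of the decision problem.

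For membership, $\mathrm{sb}_{\mathcal C}(H)\le k$ says that there exists a set $B$ of at most $k$ variables such that $H[\tau]\in\mathcal C$ for all assignments $\tau$ to $B$. The last condition is checked in polynomial time. ∎

The proof of Corollary 5.1 now applies to $\mathrm{sb}_{\mathcal C}$ in place of $\mu$. For subsolvers that are closed under assigning variables, hardness also persists when a solution is known.

**Corollary 6.3 (Formulas with a supplied model).** Suppose that $\mathcal C$ is resolution-bounded, contains the empty formula, and is closed under partial assignments. Then the gap of Theorem 6.1 is also $\Sigma_2^{\mathrm P}$-hard for satisfiable 4-CNF formulas supplied with a model.

*Proof.* Add one fresh literal $v$ to every clause of $H$, and call the result $H'$. Any assignment with $v=1$ is a model. If $B$ is a strong backdoor of $H$, then $B\cup\{v\}$ is one of $H'$.

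Conversely, let $B'$ be a strong backdoor of $H'$, and let $\tau$ assign $B'\setminus\{v\}$. Then $H[\tau]=H'[\tau,v=0]$ belongs to $\mathcal C$, directly if $v\in B'$ and by closure otherwise. Hence
$$\mathrm{sb}_{\mathcal C}(H)\le\mathrm{sb}_{\mathcal C}(H')\le\mathrm{sb}_{\mathcal C}(H)+1.$$
Starting from a smaller gap parameter absorbs the additive term. ∎

## 7 Related Work

### 7.1 Smallest Cores

Liberatore (2005) and Gupta (2006) established second-level hardness for minimum equivalent and minimum unsatisfiable subsets. Fellows, Szeider, and Wrightson (2006) showed that finding a small core is W[1]-complete when its size is the parameter. A core must contain, for each assignment, a clause that the assignment falsifies. Ignatiev et al. (2015) use this hitting-set formulation to compute smallest cores with a SAT solver. Corollary 5.1 applies to any procedure of this kind that stops after polynomially many NP queries.

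### 7.2 Approximation at the Second Level

Umans (1999) introduced the use of explicit dispersers to create large gaps for $\Sigma_2^{\mathrm P}$ minimization problems. Ta-Shma, Umans, and Zuckerman (2007) and Dick and Umans (2009) strengthened his bounds. We follow this work in using a highly unbalanced bipartite graph whose large side consists of candidate witnesses.

The problem in Corollary 5.2(1) is Umans's IRREDUNDANT. We know of no earlier exponent above $1/2$ for it in terms of the formula length. The size measure matters in such comparisons. Our formulas have $\Theta(N)$ literal occurrences. Written as a term-by-variable matrix they have $\Theta(N^2)$ entries, and in that measure our exponent is $1/2$.

### 7.3 Backdoor Detection

Without empty-clause detection, strong Horn and 2-CNF backdoor detection is NP-complete and fixed-parameter tractable (Nishimura, Ragde, and Szeider 2004). The first condition of Definition 2.4 therefore cannot be dropped unless the hierarchy collapses. Dilkina, Gomes, and Sabharwal (2007, 2014) identified this condition as the source of additional hardness, and Theorem 6.1 strengthens their lower bounds to completeness. Szeider (2005) proved W[P]-completeness for subsolvers based on unit propagation and pure literals. Gaspers and Szeider (2012) survey the parameterized results.

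### 7.4 Hashing and Pigeonhole Formulas

Giving each key a few locations and placing the keys by a matching is the principle of cuckoo hashing (Pagh and Rodler 2004, Fotakis et al. 2005). Our address transitions are the edges of a de Bruijn graph (de Bruijn 1946). Ben-Sasson and Wigderson (2001) used expanders to obtain sparse pigeonhole formulas that are locally satisfiable.

Atserias and Müller (2020) base their hardness result for proof search on a formula of polynomial size that locally imitates the exponential tree of all assignments. Cavalar et al. (2026) use an expander-based version of that formula. Our table has the same local resemblance to a full tree, although we bound the number of input clauses in a core and not the size of a proof.

## 8 Conclusion

A formula of polynomial size can contain a small subformula for each of exponentially many witnesses, while any $N^{1-\varepsilon}$ of its clauses remain consistent unless one witness is valid. Two properties of the addresses make this possible. They forget old choices, which keeps each witness confined to few cells. They also admit balanced placement, which keeps many witnesses apart. As a result, smallest cores and strong backdoors have optimal approximation exponent $1$ even with a SAT oracle, unless the polynomial hierarchy collapses.

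### 8.1 Limitations

The results concern the worst case and do not predict the behaviour of core extractors on industrial formulas. The degree of the reduction grows as $\varepsilon$ decreases. Theorem 6.1 does not cover subsolvers that resolution fails to simulate, such as Gaussian elimination. It also does not cover backdoors that share learned clauses between different assignments.

### 8.2 Open Questions

Can a polynomial-time algorithm with a SAT oracle approximate the smallest core within a factor $O(N/\log N)$? In the other direction, is it $\Sigma_2^{\mathrm P}$-hard to distinguish $\mu(F)\le N^{\varepsilon}$ from $\mu(F)=\Omega(N)$? Finally, a cell variable in our formula occurs in many link constraints. It remains open whether the gap persists when every variable has a bounded number of occurrences.
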